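\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\Cu}{\mathcal C^{1,+}}
\newcommand{\DP}{\mathrm{DP}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smooth mappings and the Dunford--Pettis property]{On uniformly differentiable mappings and the Dunford--Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Pe\l czy\'nski, Ryan proved in 1979 that weakly compact polynomials on a Banach space with the Dunford--Pettis property are completely continuous. We determine the exact scope of this theorem for mappings with a uniformly continuous derivative. In general it fails: there is a separable space with the Dunford--Pettis property and a $C^\infty$ function on it, with all derivatives bounded on bounded sets, which is not weakly sequentially continuous. It holds on a smaller ball if and only if the space has the direct quantitative Dunford--Pettis property, and we identify the optimal radius. This covers all $\mathcal L_1$- and $\mathcal L_\infty$-spaces, the ball algebras and $C^k(\mathbb T^d)$. The method also gives a nonlinear form of Rosenthal's dichotomy: a uniformly differentiable mapping from the ball of $\ell_\infty(\Gamma)$ or $L_\infty$ is either completely continuous, or has a derivative which fixes a copy of $\ell_\infty$. A version of this holds in every von Neumann algebra.
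\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the Dunford--Pettis property (DPP) if every weakly compact linear operator on $X$ is completely continuous. Equivalently, $\phi_n(x_n)\to0$ whenever $(x_n)$ is weakly null in $X$ and $(\phi_n)$ is weakly null in $X^*$. The classical examples are $L_1(\mu)$ and $C(K)$. Pe\l czy\'nski \cite{P} studied the same property with polynomials in place of operators, and asked whether it follows from the DPP. The answer is due to Ryan.

\begin{theorem}[\cite{Ry}]\label{ryan}
If $X$ has the DPP, then every weakly compact continuous polynomial from $X$ into a Banach space is completely continuous. In particular, continuous scalar polynomials on $X$ are weakly sequentially continuous.
\end{theorem}

The proof is an induction on the degree, and gives no information about mappings that are merely smooth. For these, the basic result is H\'ajek's theorem \cite{H1}, \cite{H2} that a function with a uniformly continuous derivative on the ball of $c_0$, or of $C(K)$ with $K$ scattered, is weakly sequentially continuous. It led to the structural theory developed in \cite{DH}, \cite{CHL} and \cite[Chapter~6]{HJ}. There $X$ is called a $\mathcal W_\lambda$-space if every uniformly differentiable function on $B_X$ maps weakly Cauchy sequences in $\lambda B_X$ to convergent ones, and $\mathcal L_\infty$-spaces are shown to have this property for a suitable $\lambda>0$. The arguments rest on a lemma about smooth functions on the ball of $\ell_\infty^n$ \cite[Lemma~6.27]{HJ}. So they use the local structure of the space and not its DPP.

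With the same lemma, H\'ajek and Perneck\'a \cite{HP} proved a smooth version of a theorem of Rosenthal \cite{R}. In the countable case it says that if $F\colon B_{\ell_\infty}\to Y$ is uniformly differentiable and $\inf_n\|F(e_n)-F(0)\|>0$, then some derivative of $F$ fixes a copy of $\ell_\infty$. Rosenthal's linear theorem covers every operator that is not weakly compact. It is observed in \cite{HP} that this hypothesis is too weak for smooth mappings, as a quadratic polynomial can map $\ell_\infty$ onto $\ell_1$.

In this note we find the class of spaces on which the theory works. It is described by a linear inequality. For a bounded sequence $(\phi_n)$ in $X^*$ put
\[
p(\phi_n)=\sup_{z\in B_{X^{**}}}\limsup_{n\to\infty}|z(\phi_n)|,
\]
so that $p(\phi_n)=0$ exactly when $(\phi_n)$ is weakly null. Given $0<\lambda\le1$, we say that $X$ has property $\DP_\lambda$ if
\[
\limsup_{n\to\infty}|\phi_n(x_n)|\le p(\phi_n)
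\]
for all weakly Cauchy $(x_n)\subset\lambda B_X$ and all bounded $(\phi_n)\subset X^*$. Having $\DP_\lambda$ for some $\lambda$ is equivalent to the direct quantitative DPP, which Ka\v cena, Kalenda and Spurn\'y \cite{KKS} introduced in the study of linear operators. We prove three theorems.

First, every weakly compact uniformly differentiable mapping on $B_X$ is completely continuous on $\lambda B_X$ \emph{if and only if} $X$ has $\DP_\lambda$ (Theorem~\ref{thm:char}). This contains the results on $\mathcal W_\lambda$-spaces quoted above. It also applies to $L_1$, the disc algebra and $C^k(\mathbb T^d)$, where to our knowledge even the scalar case is new.

Second, the DPP does not suffice \emph{even for scalar $C^\infty$ functions on the whole space whose derivatives are all bounded on bounded sets} (Theorem~\ref{thm:example}). Counterexamples on a fixed ball are much easier. They come from $c_0$-sums of renormings of $c_0$, such as the one in \cite[Example~3.3]{KS}, and we claim no novelty for them. Their mechanism is that a function may lose its uniform smoothness outside the ball, and Theorem~\ref{thm:example} needs a different one.

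Third, the right hypothesis in the smooth Rosenthal theorem is the failure of complete continuity (Theorem~\ref{thm:rosenthal}). The unit vectors of \cite{HP} can be replaced by an arbitrary weakly Cauchy sequence, and there is a version for all von Neumann algebras.

The positive results come from one principle, Lemma~\ref{replace}: if a convex set dominates a sequence with respect to linear functionals, then it does so with respect to uniformly differentiable functions. We exchange the sequence for a constant vector in many small steps. The argument is in the spirit of Lindeberg's replacement method and of H\'ajek's lemma, which it supersedes here. The products used in Lemmas~\ref{ck}, \ref{rich} and~\ref{vn} are borrowed from Bourgain \cite{B}.

We now fix the terminology; see \cite{HJ} for smoothness and \cite{D} for the linear theory. Banach spaces are real, and complex spaces are regarded as real ones. We write $\Cu(B_X;Y)$ for the continuous mappings $F\colon B_X\to Y$ whose Fr\'echet derivative $dF$ exists and is uniformly continuous on the interior $\Int B_X$. Such mappings are Lipschitz. If $\omega$ is a modulus of continuity of $dF$, then for $x,x+h\in\Int B_X$
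\begin{equation}\label{taylor}
\|F(x+h)-F(x)-dF(x)[h]\|\le\|h\|\,\omega(\|h\|).
\end{equation}
We call $F$ \emph{weakly compact} if $F(B_X)$ is relatively weakly compact. It is \emph{completely continuous} on a set if it maps weakly Cauchy sequences from that set to norm convergent ones. By $\mathcal D(F)$ we denote the closure of $\{dF(x):x\in\Int B_X\}$ in $\mathcal L(X;Y^{**})$ for the topology of pointwise weak$^*$ convergence. This set is compact, and it replaces the derivatives of the bidual extension used in \cite{DH} and \cite{CHL}. An operator \emph{fixes a copy} of $\ell_\infty$ if it is an isomorphism on a subspace isomorphic to $\ell_\infty$.

\section{Auxiliary results}

We will often use the following diagonal argument. If $\limsup_k c_{k,I}\le c$ for each $I\in\N$, then $\limsup_k c_{k,I_k}\le c$ whenever $I_k\to\infty$ slowly enough.

Let $(x_n)$ be a bounded sequence in $X$ and let $C\subset X$ be bounded and convex. We say that $(x_n)$ is \emph{dominated} by $C$ if for every infinite $N\subset\N$, every bounded $(\phi_n)_{n\in N}\subset X^*$ and every $\vep>0$, there is an infinite $M\subset N$ with the following property: for each finite $A\subset M$ there is $w\in C$ such that
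\[
\phi_n(w)>\phi_n(x_n)-\vep\qquad(n\in A).
\]
If a single $w$ can be chosen for all $n\in M$, we say that $(x_n)$ is \emph{strongly dominated} by $C$.

Put $\delta(\phi_n)=\sup_{z\in B_{X^{**}}}\limsup_{n,m}|z(\phi_n-\phi_m)|$. By \cite[Theorem~5.4 and Definition~5.6]{KKS}, $X$ has the \emph{direct quantitative DPP} if and only if there is a constant $c$ such that
\begin{equation}\label{kks}
\limsup_{n,m\to\infty}\,\sup_{x\in W}|(\phi_n-\phi_m)(x)|\le c\,\delta(\phi_n)
\end{equation}
for all weakly compact $W\subset B_X$ and all bounded $(\phi_n)\subset X^*$.

\begin{lemma}\label{linear}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] $X$ has $\DP_\lambda$ if and only if every weakly Cauchy sequence in $\lambda B_X$ is dominated by $B_X$.
\item[(b)] If $\limsup|\phi_n(x_n)|\le c\,p(\phi_n)$ for all weakly null $(x_n)\subset B_X$ and all bounded $(\phi_n)\subset X^*$, then $X$ has $\DP_{1/(2c+1)}$.
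\item[(c)] $X$ has $\DP_\lambda$ for some $\lambda$ if and only if it has the direct quantitative DPP.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $\DP_\lambda$ and pass to a subsequence along which $\phi_n(x_n)$ converges. As $B_{X^{**}}$ is symmetric, there is $z\in B_{X^{**}}$ with $z(\phi_n)>\phi_n(x_n)-\vep$ for infinitely many $n$. Now use Goldstine's theorem. For the converse, change the signs of the $\phi_n$ and choose $N$ so that $\phi_n(x_n)$ tends to $\limsup|\phi_n(x_n)|$ along $N$. Then take a weak$^*$ cluster point of the vectors $w$ corresponding to the initial segments of $M$.

(b) Let $(x_n)\subset B_X$ be weakly Cauchy. If $m_n\to\infty$ slowly, then $\limsup|\phi_n(x_{m_n})|\le p(\phi_n)$. The sequence $(x_n-x_{m_n})$ is weakly null in $2B_X$. Hence $\limsup|\phi_n(x_n)|\le(2c+1)p(\phi_n)$.

(c) Let $(x_n)\subset B_X$ be weakly null. Applying \eqref{kks} to $\phi_1,0,\phi_2,0,\dots$ and $W=\{x_n:n\in\N\}\cup\{0\}$ gives the hypothesis of (b) with the constant $2c$. Conversely, assume $\DP_\lambda$, and let $n_k,m_k\to\infty$ and $x_k\in W$. We may suppose that $(x_k)$ converges weakly. Then
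\[
\lambda\limsup|(\phi_{n_k}-\phi_{m_k})(x_k)|\le p(\phi_{n_k}-\phi_{m_k})\le\delta(\phi_n),
\]
which gives \eqref{kks}.
\end{proof}

The next lemma is the source of all our positive results.

\begin{lemma}\label{replace}
Let $\Omega\subset\Int B_X$ be open and convex, and let $(x_n)\subset\Omega$ be dominated by a convex set $C\subset\Omega$. Let $f_n\colon\Omega\to\R$ be differentiable functions whose derivatives are uniformly bounded and have a common modulus of continuity $\omega$. Then for every $\vep>0$ there is an infinite $M\subset\N$ such that for each finite $A\subset M$ some $z\in C$ satisfies
\[
f_n(z)\ge f_n(x_n)-\vep\qquad(n\in A).
\]
If $(x_n)$ is strongly dominated by $C$, a single $z$ can be chosen for all $n\in M$.
\end{lemma}

\begin{proof}
Fix $m\in\N$ with $\omega(2/m)\le\vep/4$. We construct infinite sets $\N=M_0\supset M_1\supset\dots\supset M_m$ so that for each finite $A\subset M_k$ there is $z\in C$ with
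\begin{equation}\label{step}
f_n\Bigl(\bigl(1-\tfrac km\bigr)x_n+\tfrac km z\Bigr)\ge f_n(x_n)-\tfrac km\vep\qquad(n\in A).
\end{equation}
Then $M=M_m$ is as required. For $k=0$ there is nothing to prove.

Suppose that $M_k$ is given and $k<m$. Let $z_l\in C$ satisfy \eqref{step} for the first $l$ elements of $M_k$, and put $y_{n,l}=(1-\frac km)x_n+\frac km z_l$. Fix a free ultrafilter on $\N$, and let $\phi_n\in X^*$ be the weak$^*$ limit in $l$ of $df_n(y_{n,l})$ along it. By domination there is an infinite $M_{k+1}\subset M_k$ such that each finite $A\subset M_{k+1}$ admits $w\in C$ with $\phi_n(w-x_n)>-\vep/2$ for $n\in A$.

Given $A$ and $w$, choose $l$ so that $A$ lies among the first $l$ elements of $M_k$ and $df_n(y_{n,l})[w-x_n]>-\vep/2$ for $n\in A$. Put $z=(kz_l+w)/(k+1)\in C$. Then
\[
\bigl(1-\tfrac{k+1}m\bigr)x_n+\tfrac{k+1}m z=y_{n,l}+\tfrac1m(w-x_n).
\]
By \eqref{taylor}, for $n\in A$ the value of $f_n$ at this point is at least
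\[
f_n(y_{n,l})-\frac{\vep}{2m}-\frac2m\,\omega\Bigl(\frac2m\Bigr)\ge f_n(x_n)-\frac{k+1}m\vep .
\]
This completes the induction. In the case of strong domination, all the $z_l$ can be taken equal and $w$ does not depend on $A$, so neither does $z$.
\end{proof}

\begin{lemma}\label{derivative}
Let $F\in\Cu(B_X;Y)$ and $0<r<1$. Suppose that $(x_n)\subset rB_X$ is dominated by $rB_X$, that $(u_n)\subset X$ is bounded, and that $\inf_n\|dF(x_n)[u_n]\|>0$. Then $\limsup\|Tu_n\|>0$ for some $T\in\mathcal D(F)$. If the domination is strong, one can take $T=dF(z)$ for some $z\in rB_X$.
\end{lemma}

\begin{proof}
We may assume that $\|u_n\|\le1$. Choose $c>0$ and $\eta_n\in B_{Y^*}$ with $\eta_n(dF(x_n)[u_n])\ge c$. Let $\omega$ be a modulus of $dF$, and fix $0<s<1-r$ with $\omega(s)\le c/8$. On $\Omega=(1-s)\Int B_X$ define
\[
f_n(y)=s^{-1}\eta_n\bigl(F(y+su_n)-F(y)\bigr).
\]
The derivatives $df_n$ are uniformly bounded and have the modulus $2\omega/s$. By \eqref{taylor}, $f_n(y)$ differs from $\eta_n(dF(y)[u_n])$ by at most $c/8$. Lemma~\ref{replace} with $\vep=c/4$ gives an infinite $M$ and points $z_l\in rB_X$ such that $\eta_n(dF(z_l)[u_n])\ge c/2$ for the first $l$ elements $n$ of $M$. Any cluster point $T\in\mathcal D(F)$ of $(dF(z_l))$ satisfies $\|Tu_n\|\ge c/2$ for $n\in M$. In the strong case the sequence $(z_l)$ is constant.
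\end{proof}

We next verify domination in the classical spaces. Rosenthal's lemma \cite[Lemma~1.1]{R} will be used in the following form. If $U\colon\ell_\infty\to X$ is a bounded operator, $(\psi_k)\subset X^*$ is bounded and $\vep>0$, then there is an infinite $M\subset\N$ with
\begin{equation}\label{ros}
|\psi_k(U\chi_M)-\psi_k(Ue_k)|<\vep\qquad(k\in M).
\end{equation}
A compact space $K$ is \emph{$\sigma$-Stonean} if every bounded sequence in the lattice $C(K)$ has a supremum. The spaces $\ell_\infty(\Gamma)$, $L_\infty(\mu)$ and the biduals of all $C(K)$-spaces are of the form $C(K)$ with $K$ $\sigma$-Stonean. Apart from the value of $\lambda$ and the strong domination, the next two lemmas are contained in \cite{KKS}.

\begin{lemma}\label{ck}
If $K$ is $\sigma$-Stonean, every weakly Cauchy sequence in $B_{C(K)}$ is strongly dominated by $B_{C(K)}$. For every compact $K$, the space $C(K)$ has $\DP_1$.
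\end{lemma}

\begin{proof}
The second assertion follows by applying the first to $C(K)^{**}$. So let $K$ be $\sigma$-Stonean and $(x_n)\subset B_{C(K)}$ weakly Cauchy. Let $\mu_n$ be measures of norm at most one, let $0<\vep<1$, and let $\nu$ be a weak$^*$ cluster point of $(|\mu_n|)$.

Since $(x_n)$ converges pointwise, it is Cauchy in $L_1(\nu)$. Choose $m_1<m_2<\cdots$ with $\nu(|x_n-x_{m_k}|)<\vep^22^{-k}$ for $n\ge m_k$. Then choose $n_1<n_2<\cdots$ with $n_k\ge m_k$ so that, writing $g_k=\min\{1,|x_{n_k}-x_{m_k}|/\vep\}$, we have
\[
|\mu_{n_k}|\bigl(g_1+\dots+g_{k-1}+|x_{m_k}-x_{m_1}|\bigr)<2\vep .
\]
This is possible because the $\nu$-integral of the same function is less than $2\vep$.

Put $h_k=g_k\prod_{j<k}(1-g_j)$ and $u_k=h_k(x_{n_k}-x_{m_1})$. Since $1-h_k\le(1-g_k)+\sum_{j<k}g_j$ and $(1-g_k)|x_{n_k}-x_{m_k}|\le\vep$, we get
\[
|x_{n_k}-x_{m_1}-u_k|\le\vep+|x_{m_k}-x_{m_1}|+2\sum_{j<k}g_j .
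\]
Hence $|\mu_{n_k}(x_{n_k}-x_{m_1}-u_k)|<5\vep$.

As $\sum_kh_k\le1$, the order convergent sums $Ut=\sum_kt_ku_k$ define a bounded operator $U\colon\ell_\infty\to C(K)$. For finite $A$, the function $x_{m_1}+\sum_{k\in A}u_k$ is pointwise a convex combination of the $x_n$. Therefore $w=x_{m_1}+U\chi_M\in B_{C(K)}$ for every $M\subset\N$. By \eqref{ros}, a suitable infinite $M$ gives $\mu_{n_k}(w)>\mu_{n_k}(x_{n_k})-6\vep$ for $k\in M$.
\end{proof}

\begin{lemma}\label{l1}
Every space $L_1(\mu)$ has $\DP_1$.
\end{lemma}

\begin{proof}
Let $(x_n)$ be weakly Cauchy in the unit ball. Restricting to the union of the supports and changing the density, we may assume that $\mu$ is a probability measure. Then $(x_n)$ is uniformly integrable. Let $\phi_n\in B_{L_\infty}$ and $0<a<\limsup|\phi_n(x_n)|$. We have
\[
|\phi_n(x_n)|\le a+\int_{\{|\phi_n|>a\}}|x_n|\,d\mu ,
\]
so the measures of the sets $\{|\phi_n|>a\}$ do not tend to zero. Replacing $(\phi_n)$ by $(-\phi_n)$ if necessary, the same is true of $E_n=\{\phi_n>a\}$.

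Thus $\limsup E_n$ has positive measure. Choose a point $t$ in it which lies in no null finite intersection of the sets $E_n$, and let $M=\{n:t\in E_n\}$. For finite $A\subset M$, the normalized indicator $w$ of $\bigcap_{n\in A}E_n$ satisfies $\phi_n(w)\ge a$ for $n\in A$. Passing to a weak$^*$ cluster point gives $p(\phi_n)\ge a$.
\end{proof}

The hypothesis of the next lemma is Bourgain's criterion for the DPP. It holds for the disc algebra, the ball algebras, and $C^k(\mathbb T^d)$ embedded by $x\mapsto(\partial^\alpha x)_{|\alpha|\le k}$; see \cite{B} and \cite[Section~III.D]{W}.

\begin{lemma}\label{rich}
Let $X$ be a closed subspace of $C(K;\ell_2^m)$ such that $\dist(hx_n,X)\to0$ whenever $h\in C(K)$ and $(x_n)$ is weakly null in $X$. Then $X$ has $\DP_{1/3}$.
\end{lemma}

\begin{proof}
Let $(x_n)\subset B_X$ be weakly null, let $\phi_n\in B_{X^*}$ satisfy $\phi_n(x_n)\ge a$, and let $\vep>0$. Extend $\phi_n$ to a vector measure $\mu_n$ of the same norm, and let $\nu$ be a weak$^*$ cluster point of the variations $|\mu_n|$. Note that $\nu(|x_n|)\to0$. Writing $h_k=\prod_{j<k}(1-|x_{n_j}|)$, we can choose inductively $n_k>n_{k-1}$ and $u_k\in X$ with
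\[
\nu(|x_{n_k}|)<\vep2^{-k},\qquad|\mu_{n_k}|(1-h_k)<\vep,\qquad\|u_k-h_kx_{n_k}\|<\vep2^{-k}.
\]
Then $\phi_{n_k}(u_k)>a-2\vep$. Since $\sum_kh_k|x_{n_k}|\le1$, the weak$^*$ sums $\sum t_ku_k$ define an operator $\ell_\infty\to X^{**}$ of norm at most $1+\vep$. By \eqref{ros}, $(1+\vep)p(\phi_n)\ge a-3\vep$. So Lemma~\ref{linear}(b) applies with $c=1$.
\end{proof}

A bounded sequence $(x_n)$ in a von Neumann algebra will be called \emph{$s$-null} if $\varphi(x_n^*x_n+x_nx_n^*)\to0$ for every state $\varphi$, normal or not. In the commutative case these are exactly the weakly null sequences.

\begin{lemma}\label{vn}
Let $(x_n)$ be an $s$-null sequence in the unit ball of a von Neumann algebra $\mathcal M$. For every bounded sequence $(\phi_n)$ of real-linear functionals and every $\vep>0$, there are $n_1<n_2<\cdots$ and a contraction $U\colon\ell_\infty\to\mathcal M$ with $|\phi_{n_k}(x_{n_k}-Ue_k)|<\vep$ for all $k$. In particular, by \eqref{ros}, $(x_n)$ is strongly dominated by $B_{\mathcal M}$.
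\end{lemma}

\begin{proof}
Assume that $\|\phi_n\|\le1$. Write $\phi_n(x)=\operatorname{Re}\langle\pi_n(x)\xi_n,\eta_n\rangle$, with a unital representation $\pi_n$ and vectors of norm at most one. Put
\[
\varphi_n(x)=\langle\pi_n(x)\xi_n,\xi_n\rangle+\langle\pi_n(x)\eta_n,\eta_n\rangle,\qquad q_n=x_n^*x_n+x_nx_n^*,
\]
and let $\nu$ be a weak$^*$ cluster point of $(\varphi_n)$. Choose $n_k$ inductively so that $\nu(q_{n_k})<\vep^24^{-k-1}$ and $\varphi_{n_k}(q_{n_j})<\vep^24^{-j-1}$ for $j<k$. Define
\[
y_k=x_{n_k},\quad a_k=(1-|y_k^*|)^{1/2},\quad b_k=(1-|y_k|)^{1/2},\quad u_k=a_1\cdots a_{k-1}\,y_k\,b_{k-1}\cdots b_1 .
\]
We have $0\le1-b_j\le|y_j|$, and these two elements commute. Also $1-b_{k-1}\cdots b_1=\sum_{j<k}b_{k-1}\cdots b_{j+1}(1-b_j)$. Hence
\[
\|\pi_{n_k}(1-b_{k-1}\cdots b_1)\xi_{n_k}\|\le\sum_{j<k}\varphi_{n_k}(q_{n_j})^{1/2}<\vep/2 .
\]
The same estimate holds for the $a_j$ and $\eta_{n_k}$, so $|\phi_{n_k}(y_k-u_k)|<\vep$.

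By the polar decomposition, $u_k=r_kv_kc_k$, where $v_k$ is a partial isometry, $r_k=a_1\cdots a_{k-1}|y_k^*|^{1/2}$ and $c_k=|y_k|^{1/2}b_{k-1}\cdots b_1$. The sums $\sum r_kr_k^*$ and $\sum c_k^*c_k$ telescope and are at most $1$. By the Cauchy--Schwarz inequality, $Ut=\sum t_ku_k$ converges in the weak operator topology, and $\|Ut\|\le\|t\|_\infty$.
\end{proof}

The last lemma prepares the counterexample. Let $E=\R\oplus_1\ell_1\oplus_1\ell_1$, with elements $\xi=(t,y,z)$ and with unit vectors $e$, $v_i$, $d_i$ in the three summands. Split $\N$ into infinite sets $N_1,N_2,\dots$, and for $i\in N_j$ put
\[
\rho_i=1/j,\qquad r_i=j^24^{j+2},\qquad s_i=e+\rho_iv_i+r_id_i .
\]
Fix a $C^\infty$ function $\beta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

\begin{lemma}\label{G}
There is a $C^\infty$ function $G\colon E\to\R$, with all derivatives bounded on bounded sets, such that $G(0)=0$, $G(e)=1$, and $|G(\xi)|\le\frac14$ whenever
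\begin{equation}\label{form}
\xi=\sum_{i\le I}\gamma_is_i+\sum_{i>I}\lambda_id_i\qquad\text{for some }I\in\N,\ \gamma_i\in\R,\ (\lambda_i)\in\ell_1 .
\end{equation}
\end{lemma}

\begin{proof}
With the indices $i,l$ running through $N_j$, define
\[
L_j(\xi)=j\sum_iy_i,\qquad A_j(\xi)=\sum_iz_iy_i+2\sum_{i<l}z_iy_l ,
\]
and put
\[
G(\xi)=t-\sum_{j=1}^\infty L_j(\xi)\,\beta\bigl(A_j(\xi)/j\bigr).
\]
Since $|A_j(\xi)|\le2\|\xi\|^2$, only the terms with $j<4R^2$ can be non-zero on $RB_E$. So $G$ has the required smoothness, and clearly $G(0)=0$ and $G(e)=1$.

Let $\xi$ be as in \eqref{form}, and let $\sigma_j$ be the sum of the $\gamma_i$ with $i\in N_j$, $i\le I$. Then $t=\sum_j\sigma_j$ and $L_j(\xi)=\sigma_j$. The numbers $\lambda_i$ do not affect $A_j(\xi)$, because $z_i$ is multiplied only by $y_l$ with $l\ge i$, and $y_l=0$ for $l>I$. Hence $A_j(\xi)=j4^{j+2}\sigma_j^2$, and
\[
G(\xi)=\sum_j\sigma_j\bigl(1-\beta(4^{j+2}\sigma_j^2)\bigr).
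\]
The $j$th term vanishes unless $|\sigma_j|<2^{-j-2}$. Thus $|G(\xi)|\le\frac14$.
\end{proof}

\section{Main results}

We begin with the characterization.

\begin{theorem}\label{thm:char}
Let $X$ be a Banach space and $0<\lambda\le1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has $\DP_\lambda$.
\item[(ii)] If $Y$ is a Banach space, $F\in\Cu(B_X;Y)$, and every operator in $\mathcal D(F)$ is completely continuous, then $F$ is completely continuous on $\lambda B_X$.
\item[(iii)] For every Banach space $Y$, every weakly compact $F\in\Cu(B_X;Y)$ is completely continuous on $\lambda B_X$.
\item[(iv)] If $Y$ is reflexive and $F\in\Cu(B_X;Y)$ has bounded derivatives of all orders on $\Int B_X$, then $F$ is completely continuous on $\lambda B_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Suppose that $(x_n)\subset\lambda B_X$ is weakly Cauchy and $(F(x_n))$ is not Cauchy. As $F$ is Lipschitz, $(F(rx_n))$ is not Cauchy for some $r<1$. So $(rx_n)$ has subsequences $(y_n)$ and $(y_n')$ with $\inf\|F(y_n)-F(y_n')\|>0$. The sequence $u_n=y_n-y_n'$ is weakly null. By the mean value inequality there are points $a_n$ on the segments $[y_n,y_n']$ with $\inf\|dF(a_n)[u_n]\|>0$.

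The sequence $(a_n)$ is weakly Cauchy in $r\lambda B_X$, so it is dominated by $rB_X$, by Lemma~\ref{linear}(a). Lemma~\ref{derivative} gives $T\in\mathcal D(F)$ with $Tu_n\not\to0$. This $T$ is not completely continuous.

(i)$\Rightarrow$(iii). Clearly $X$ has the DPP. In view of (ii), it suffices to show that every $T\in\mathcal D(F)$ is weakly compact. Let $W$ be the weak closure of $F(B_X)$ and let $\omega$ be a modulus of $dF$. For $x\in\Int B_X$, $h\in B_X$ and $0<s<1$, \eqref{taylor} gives
\[
\bigl\|dF(x)[h]-s^{-1}\bigl(F((1-s)x+sh)-F((1-s)x)\bigr)\bigr\|\le2\omega(s).
\]
The set $s^{-1}(W-W)+2\omega(s)B_{Y^{**}}$ is weak$^*$ compact, so it contains $T(B_X)$. Thus $T(B_X)$ lies within an arbitrarily small distance of a weakly compact set. By Grothendieck's lemma \cite[Chapter~XIII]{D}, it is relatively weakly compact.

The implication (iii)$\Rightarrow$(iv) is obvious. It remains to show that if (i) fails, then so do (ii) and (iv). Passing to a subsequence and changing signs, we find a weakly Cauchy $(x_n)\subset\lambda B_X$, functionals $\phi_n\in B_{X^*}$ and numbers $a,b$ with
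\[
p(\phi_n)<a<b\le\phi_k(x_k)\qquad(k\in\N).
\]
For $z\in B_{X^{**}}$ the set $A(z)=\{n:z(\phi_n)\ge a\}$ is finite. Put
\[
W=\{t\in B_{c_0}:\supp t\subset A(z)\text{ for some }z\in B_{X^{**}}\}.
\]
Since $B_{X^{**}}$ is weak$^*$ compact, $W$ is closed in $[-1,1]^\N$. So it is a weakly compact subset of $c_0$. By \cite{DFJP}, there are a reflexive space $Y$ and an injective bounded operator $J\colon Y\to c_0$ with $W\subset J(B_Y)$. Consequently,
\begin{equation}\label{two}
\|J^{-1}t\|\le2\|t\|_\infty\qquad\text{if }\supp t\subset A(x)\cup A(x')\text{ for some }x,x'\in B_X .
\end{equation}

Let $\theta\in C^\infty(\R)$ vanish on $(-\infty,a]$ and equal $1$ on $[b,\infty)$. For $x\in B_X$ and $k\ge0$ define
\[
F_k(x)[h_1,\dots,h_k]=J^{-1}\bigl(\theta^{(k)}(\phi_n(x))\,\phi_n(h_1)\cdots\phi_n(h_k)\bigr)_{n=1}^\infty ,
\]
and put $F=F_0$. By \eqref{two}, each $F_k$ is bounded and Lipschitz on $B_X$. Moreover, Taylor's formula for $\theta^{(k)}$ and \eqref{two} give
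\[
\|F_k(x+h)-F_k(x)-F_{k+1}(x)[h,\cdot\,]\|\le2\|\theta^{(k+2)}\|_\infty\|h\|^2
\]
for $x,x+h\in B_X$. Hence $d^kF=F_k$ on $\Int B_X$. The $n$th coordinate of $JF(x_n)$ is $1$, so $(F(x_n))$ has no convergent subsequence. Thus (iv) fails.

Finally, let $T\in\mathcal D(F)$. It is the limit of a net $dF(y_\alpha)$, and we may assume that $y_\alpha\to z\in B_{X^{**}}$ in the weak$^*$ topology. The $n$th coordinate of $JTh$ is $\theta'(z(\phi_n))\phi_n(h)$, which vanishes for $n\notin A(z)$. So $T$ has finite rank, and (ii) fails too.
\end{proof}

\begin{corollary}\label{cor:W}
A space with $\DP_\lambda$ is a $\mathcal W_\lambda$-space. The conditions of Theorem~\ref{thm:char} hold with $\lambda=1$ for all spaces $L_1(\mu)$ and $C(K)$. They hold with some $\lambda>0$ for all $\mathcal L_1$- and $\mathcal L_\infty$-spaces, the disc algebra, the ball algebras and $C^k(\mathbb T^d)$.
\end{corollary}

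\begin{proof}
For the first assertion take $Y=\R$ in (iii). The rest follows from Lemmas~\ref{linear} and \ref{ck}--\ref{rich}, and from the theorem of \cite[Section~5]{KKS} that $\mathcal L_1$- and $\mathcal L_\infty$-spaces have the direct quantitative DPP.
\end{proof}

H\'ajek \cite{H1}, \cite{H2} showed that uniformly differentiable mappings from $B_{c_0}$ into spaces such as $\ell_2$ are compact. We can now say which spaces may replace $c_0$. Recall that $X^*$ has the \emph{quantitative Schur property} if there is $c$ with $\limsup_{n,m}\|\phi_n-\phi_m\|\le c\,\delta(\phi_n)$ for all bounded $(\phi_n)\subset X^*$.

\begin{corollary}
The space $X^*$ has the quantitative Schur property if and only if there is $\lambda\in(0,1]$ such that $F(\lambda B_X)$ is relatively compact for every reflexive $Y$ and every $F\in\Cu(B_X;Y)$.
\end{corollary}

\begin{proof}
By \cite[Theorem~2.4]{KS}, $X^*$ has the quantitative Schur property if and only if $X$ has the direct quantitative DPP and contains no copy of $\ell_1$. In that case the compactness follows from Theorem~\ref{thm:char} and Rosenthal's $\ell_1$-theorem. If $\DP_\lambda$ fails, the mapping constructed in the proof of Theorem~\ref{thm:char} is not compact on $\lambda B_X$. If $X$ contains $\ell_1$, then a quotient map $\ell_1\to\ell_2$, being $2$-summing, extends to a non-compact operator on $X$.
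\end{proof}

Theorem~\ref{thm:char} leaves open the possibility that the DPP suffices for functions which are uniformly smooth on every ball, as polynomials are. We now show that it does not.

\begin{theorem}\label{thm:example}
There are a separable Banach space $X$ with the DPP, a weakly null sequence $(e_n)$ in $X$, and a $C^\infty$ function $f\colon X\to\R$ with all derivatives bounded on bounded sets, such that $f(0)=0$ and $f(e_n)=1$ for all $n$.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{G}. Fix $\alpha_i>0$ with $\sum_i\alpha_i\|s_i\|\le1$. Let $e_n$, $v_{n,i}$, $d_{n,i}$ and $s_{n,i}$ be the $E$-valued sequences having $e$, $v_i$, $d_i$ and $s_i$, respectively, in the $n$th place and zeros elsewhere. Thus
\begin{equation}\label{relation}
s_{n,i}=e_n+\rho_iv_{n,i}+r_id_{n,i}.
\end{equation}
We call $n$ the \emph{row} and $i$ the \emph{column}. Let $X_0$ be the linear span of these vectors. Both $\{e_n,v_{n,i},d_{n,i}\}$ and $\{e_n,s_{n,i},d_{n,i}\}$ are Hamel bases of $X_0$.

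A \emph{matching} is a finite set $P\subset\N^2$ in which no two pairs share a row or a column. Consider the following vectors, with arbitrary signs:
\begin{enumerate}
\item[(a)] $\pm e_n$ and $\pm v_{n,i}$;
\item[(b)] $\sum_{(n,i)\in P}\pm\alpha_is_{n,i}$, where $P\subset\N^2$ is finite;
\item[(c)] $\sum_{(n,i)\in P}\pm d_{n,i}$, where $P$ is a matching.
\end{enumerate}
Every term of each of these $E$-valued sequences lies in $B_E$. So the Minkowski functional of their convex hull is a norm on $X_0$. Let $X$ be the completion. The mappings $x\mapsto x(n)$ extend to contractions $Q_n\colon X\to E$. A vector of $X_0$ supported in the row $n$ has norm $\|Q_nx\|$, since $e_n$, $v_{n,i}$ and $d_{n,i}$ lie in the unit ball.

For a linear functional $\phi$ on $X_0$ and $I\ge0$ put
\begin{gather*}
V(\phi)=\sup_{n,i}\max\{|\phi(e_n)|,|\phi(v_{n,i})|\},\qquad S(\phi)=\sum_{n,i}\alpha_i|\phi(s_{n,i})|,\\
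D_I(\phi)=\sup_{P\text{ matching}}\ \sum_{(n,i)\in P,\ i>I}|\phi(d_{n,i})| .
\end{gather*}
Then $X^*$ consists of the functionals for which $\|\phi\|=\max\{V(\phi),S(\phi),D_0(\phi)\}$ is finite.

\smallskip
\emph{Step 1: weakly convergent sequences of functionals.} Let $(\phi_k)\subset B_{X^*}$ converge weakly, and let $J_1<J_2<\cdots$ be successive finite non-empty sets of rows. Let $\psi_k$ agree with $\phi_k$ on the rows in $J_k$ and vanish on the other rows. Put $a_k=\max_{n\in J_k}|\phi_k(e_n)|$. We claim that
\begin{equation}\label{three}
S(\psi_k)\to0,\qquad D_{I_k}(\psi_k)\to0\ \text{ whenever }I_k\to\infty,\qquad a_k\to0 .
\end{equation}

Suppose that $w_k\in X$ and that all the sums $\sum_{k\le m}\pm w_k$ lie in $B_X$. Then $\phi\mapsto(\phi(w_l))_l$ is a bounded operator from $X^*$ to $\ell_1$. By Schur's theorem the images of the $\phi_k$ converge in norm, and so $\phi_k(w_k)\to0$. The same holds along any subsequence of $(\phi_k)$.

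This applies to vectors $w_k$ of type (b) with rows in $J_k$, which gives $S(\psi_k)\to0$. If the second assertion of \eqref{three} failed, then along a subsequence we would have vectors $w_k$ of type (c), with rows in $J_k$ and columns beyond $I_k$, such that $\inf\phi_k(w_k)>0$. Along a further subsequence their columns would be disjoint. Their signed sums would then be of type (c), a contradiction.

For the third assertion, let $n_k\in J_k$ attain the maximum $a_k$, and fix $j$. For each $i$ we have $\phi_k(s_{n_k,i})\to0$, because $S(\psi_k)\to0$. So $\phi_k(s_{n_k,i_k})\to0$ if $i_k\in N_j$ tends to infinity slowly. By the second assertion, $\phi_k(d_{n_k,i_k})\to0$. Since $r_i$ is constant on $N_j$, \eqref{relation} gives $\limsup a_k\le1/j$. As $j$ is arbitrary, \eqref{three} is proved.

Taking a constant sequence $(\phi_k)$ and $J_k=\{k\}$, we see that $(e_n)$ is weakly null.

\smallskip
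\emph{Step 2: $X$ has the DPP.} Suppose that $(x_k)\subset X$ and $(\phi_k)\subset B_{X^*}$ are weakly null and $\inf\phi_k(x_k)>0$. We may assume that $x_k\in X_0$. As $E$ has the Schur property, $\|Q_nx_k\|\to0$ for each $n$. After passing to a subsequence and making a norm null perturbation, we may therefore assume that the $x_k$ are supported in successive finite sets of rows $J_k$. Define $\psi_k$ and $a_k$ as in Step~1. Then $\psi_k(x_k)=\phi_k(x_k)$.

Let $\theta_k$ be functionals which vanish on the rows outside $J_k$, with $\sup_kV(\theta_k)<\infty$ and $S(\theta_k)\to0$. We observe that $\theta_k(x_k)\to0$ in each of the following cases:
\begin{enumerate}
\item[(A)] the numbers $\theta_k(d_{n,i})$ are uniformly bounded, and vanish for $i>I$, where $I$ is fixed;
\item[(B)] $D_0(\theta_k)\to0$.
\end{enumerate}
Indeed, every infinite set of indices contains an infinite $M$ such that $\sum_{k\in M}S(\theta_k)<\infty$ and, in case (B), $\sum_{k\in M}D_0(\theta_k)<\infty$. The functional $\theta=\sum_{k\in M}\theta_k$ is well defined on $X_0$ and belongs to $X^*$. In case (A) we use here that a matching has at most $I$ pairs in the first $I$ columns. Since $(x_k)$ is weakly null, $\theta_k(x_k)=\theta(x_k)\to0$ along $M$. This proves the observation.

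For $I\in\N$, let $\theta_{k,I}$ be the functional which vanishes on all $e_n$, agrees with $\psi_k$ on $s_{n,i}$ and $d_{n,i}$ for $i\le I$, and vanishes on these vectors for $i>I$. By \eqref{relation}, $\theta_{k,I}(v_{n,i})$ equals $\psi_k(v_{n,i})+\psi_k(e_n)/\rho_i$ for $i\le I$, and $0$ for $i>I$. Hence
\[
V(\theta_{k,I})\le1+a_k\max_{i\le I}\rho_i^{-1},\qquad S(\theta_{k,I})\le S(\psi_k).
\]
By \eqref{three} and case (A), $\theta_{k,I}(x_k)\to0$ for each fixed $I$. Let $I_k\to\infty$ so slowly that
\[
\theta_{k,I_k}(x_k)\to0\qquad\text{and}\qquad a_k\max_{i\le I_k}\rho_i^{-1}\to0 .
\]
For $\theta_k=\psi_k-\theta_{k,I_k}$, the numbers $V(\theta_k)$ are bounded. Moreover, by \eqref{three}, $S(\theta_k)\le S(\psi_k)\to0$ and $D_0(\theta_k)=D_{I_k}(\psi_k)\to0$. Case (B) gives $\theta_k(x_k)\to0$. Thus $\phi_k(x_k)=\theta_k(x_k)+\theta_{k,I_k}(x_k)\to0$, a contradiction.

\smallskip
\emph{Step 3: few rows are active.} We claim that for each $R>0$ there is $m(R)<\infty$ such that
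\begin{equation}\label{few}
\operatorname{card}\{n:G(Q_nx)>\tfrac13\}\le m(R)\qquad\text{whenever }\|x\|<R .
\end{equation}
By density and continuity it suffices to consider $x\in X_0$. Grouping the terms of a convex combination according to their type, we write
\[
x=b+\sum_{n,i}\gamma_{n,i}s_{n,i}+\sum_{n,i}\lambda_{n,i}d_{n,i}.
\]
Here $\sum_n\|Q_nb\|\le R$ and $|\gamma_{n,i}|\le R\alpha_i$, and every row sum and every column sum of $(|\lambda_{n,i}|)$ is at most $R$.

Let $L\ge1$ be a Lipschitz constant of $G$ on $2RB_E$, and put $\vep=1/(24L)$. Choose $I$ with $R\sum_{i>I}\alpha_i\|s_i\|\le\vep$. The vectors
\[
\xi_n=\sum_{i\le I}\gamma_{n,i}s_i+\sum_{i>I}\lambda_{n,i}d_i
\]
lie in $2RB_E$, and $|G(\xi_n)|\le\frac14$ by Lemma~\ref{G}. Further,
\[
\|Q_nx-\xi_n\|\le\vep+\kappa_n,\qquad\text{where}\quad\kappa_n=\|Q_nb\|+\sum_{i\le I}|\lambda_{n,i}|.
\]
We have $\sum_n\kappa_n\le R(I+1)$. If $\kappa_n\le\vep$, then $G(Q_nx)\le\frac14+2L\vep=\frac13$. So \eqref{few} holds with $m(R)=R(I+1)/\vep$.

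\smallskip
\emph{Step 4: the function.} Put
\[
f(x)=\sum_{n=1}^\infty\beta\bigl(G(Q_nx)\bigr).
\]
The functions $G\circ Q_n$ are equi-Lipschitz on bounded sets, and $\beta$ vanishes on $(-\infty,\frac12]$. Hence each $x$ with $\|x\|<R$ has a neighbourhood on which all the terms with $G(Q_nx)\le\frac13$ vanish identically. By \eqref{few}, at most $m(R)$ terms remain. So $f$ is $C^\infty$, and
\[
\|d^kf(x)\|\le m(R)\sup_{\xi\in RB_E}\|d^k(\beta\circ G)(\xi)\|\qquad(\|x\|<R,\ k\ge0).
\]
Finally, $f(0)=0$ and $f(e_n)=\beta(G(e))=1$.
\end{proof}

\begin{remark*}
By Theorem~\ref{ryan}, every continuous polynomial on this space is weakly sequentially continuous. So $f$ is not a uniform limit of polynomials on $B_X$. We do not know whether $X$ can be chosen to contain no copy of $\ell_1$.
\end{remark*}

On $c_0$ one cannot replace $\mathcal D(F)$ in Theorem~\ref{thm:char}(ii) by the set of derivatives of $F$; the mapping $(x_k)\mapsto(x_k^3)$ is a counterexample (compare \cite{HP}). Strong domination makes this replacement possible, and so leads to our last theorem. We use two results of Rosenthal \cite{R}. If $K$ is $\sigma$-Stonean, every non-weakly compact operator on $C(K)$ fixes a copy of $\ell_\infty$. If $T$ is an operator on $\ell_\infty$ with $\inf_k\|Te_k\|>0$, then $T$ is an isomorphism on $\ell_\infty(M)$ for some infinite $M\subset\N$.

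\begin{theorem}\label{thm:rosenthal}
Let $Y$ be a Banach space.
\begin{enumerate}
\item[(a)] Let $K$ be $\sigma$-Stonean and $F\in\Cu(B_{C(K)};Y)$. Then exactly one of the following holds: $F$ is completely continuous on $B_{C(K)}$, or $dF(z)$ fixes a copy of $\ell_\infty$ for some $z\in\Int B_{C(K)}$.
\item[(b)] Let $\mathcal M$ be a von Neumann algebra and $F\in\Cu(B_{\mathcal M};Y)$. If $F(x_n)\not\to F(0)$ for some $s$-null sequence $(x_n)\subset B_{\mathcal M}$, then $dF(z)$ fixes a copy of $\ell_\infty$ for some $z\in\Int B_{\mathcal M}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $F$ is not completely continuous. Repeat the proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:char} with $\lambda=1$. By Lemma~\ref{ck} the domination is now strong, so Lemma~\ref{derivative} gives a point $z$ at which $dF(z)$ is not completely continuous. As $C(K)$ has the DPP, $dF(z)$ is not weakly compact, and hence it fixes a copy of $\ell_\infty$.

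Conversely, suppose that $F$ is completely continuous. Then so is each $dF(z)$, being the uniform limit on the unit ball of the mappings $h\mapsto(F(z+sh)-F(z))/s$ as $s\to0$. Such an operator fixes no copy of $\ell_\infty$.

(b) For some $r<1$, and after passing to a subsequence, $\inf\|F(rx_n)-F(0)\|>0$. The mean value inequality gives $t_n\in[0,r]$ with $\inf\|dF(t_nx_n)[x_n]\|>0$. By Lemma~\ref{vn}, $(t_nx_n)$ is strongly dominated by $rB_{\mathcal M}$. By Lemma~\ref{derivative}, along a further subsequence there are $z\in rB_{\mathcal M}$, $c>0$ and $\eta_n\in B_{Y^*}$ with $\eta_n(dF(z)[x_n])\ge c$.

Apply Lemma~\ref{vn} once more, to $\phi_n=\eta_n\circ dF(z)$. We obtain $U\colon\ell_\infty\to\mathcal M$ with $\|dF(z)[Ue_k]\|\ge c/2$ for all $k$. So $dF(z)\circ U$ is an isomorphism on some $\ell_\infty(M)$ with $M$ infinite. Then $U(\ell_\infty(M))$ is a copy of $\ell_\infty$ on which $dF(z)$ is an isomorphism.
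\end{proof}

\begin{corollary}
Let $X$ be $\ell_\infty(\Gamma)$ or $L_\infty(\mu)$, and let $Y$ contain no copy of $\ell_\infty$; for instance, let $Y$ be separable. Then every $F\in\Cu(B_X;Y)$ maps weakly Cauchy sequences in $B_X$ to norm convergent ones.
\end{corollary}

The theorem of \cite{HP} for $\Gamma=\N$ corresponds to the particular sequence $(e_n)$. For uncountable regular $\Gamma$, that paper obtains under GCH a copy of the larger space $\ell_\infty(\Gamma)$ from its hypothesis on the unit vectors. Theorem~\ref{thm:rosenthal} does not address this point.

\end{document}
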